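# An elementary classification of the manifolds in $\mathcal M_{k,k}$ and $\mathcal M_{k+1,k}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekanayake, Forester and Miller classified the minimal complexity hyperbolic 3-manifolds with $k$ cusps and geodesic boundary of genus $k$ or $k+1$. We give a short, self-contained proof that uses no hyperbolic geometry. A normal form for two permutations of four letters lists the triangulations. The mod 2 homology of threefold cyclic covers tells the manifolds apart.

## 1. Introduction

Let $g\ge2$ and $k\ge1$. Consider compact connected orientable 3-manifolds whose boundary consists of a surface $\Sigma$ of genus $g$ and $k$ tori. An ideal triangulation of such a manifold has at least $g+k$ tetrahedra (Lemma 1). We call it *minimal* if it has exactly $g+k$. Let $\mathcal M_{g,k}$ be the set of homeomorphism types that admit a minimal triangulation.

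**Theorem** ([EFM, Theorems 1.1 and 1.3]).

**(A)** *If $k$ is even, then $\mathcal M_{k,k}$ has exactly one element.*

**(B)** *The boundary tori of every $M\in\mathcal M_{k+1,k}$ have a canonical partition into two sets, one of which may be empty. Let $i(M)\le j(M)$ be their sizes. Then:*

1. *$i(M)$ and $j(M)$ are not both even;*
2. *two manifolds in $\mathcal M_{k+1,k}$ are homeomorphic if and only if they have the same pair $(i,j)$;*
3. *every pair $0\le i\le j$ with $i+j=k$, not both even, occurs.*

*In particular, $|\mathcal M_{k+1,k}|$ is $(k+1)/2$ for odd $k$ and $\lceil k/4\rceil$ for even $k$.*

### Previous work

Frigerio, Martelli and Petronio [FMP] introduced these classes and described the structure of minimal triangulations. They showed that $\mathcal M_{g,k}$ is nonempty exactly when $g>k$ or $g=k$ is even, and found by computer that $\mathcal M_{2,1}$, $\mathcal M_{2,2}$ and $\mathcal M_{3,2}$ each have one element. They also proved that the manifolds are hyperbolic and that each has a unique minimal triangulation. The uniqueness proof uses Mostow rigidity, Kojima's canonical decomposition and the tilt formula. Volume, homology and Turaev–Viro invariants depend only on $(g,k)$ [FMP, Theorem 1.2], so they cannot distinguish the manifolds in (B).

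The only previous proof of the Theorem that I know is that of Ekanayake, Forester and Miller [EFM]. It starts from the uniqueness theorem and decomposes the triangulation into chains. For (B), it obtains four candidates for each pair $(i,j)$ and constructs an action of the Klein four-group on them. It then proves the action transitive by analysing diagrams of the large 2-cell of the dual spine.

### What is new

The proof below makes two changes.

* **A normal form** (Section 3). The gluing itself names the four vertices of one tetrahedron, and in those names the gluing maps are forced. This replaces the four candidates, the group action and the spine.
* **An elementary invariant** (Section 4). The partition of the tori can be read from the threefold cyclic covers of $M$. This replaces the uniqueness theorem and all the geometry behind it.

A reader who grants the results of [FMP] used in [EFM] has the whole Theorem at the end of Section 3. With Section 4, the proof needs only Euler characteristic, covering spaces and cellular homology. Section 5, which is not needed for the Theorem, recovers the isometry groups and the Dehn filling theorem of [EFM] from the same two ideas.

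Some ingredients are not new, and are proved here for completeness. Lemma 1 is essentially due to [FMP]. Chains, the argument for (A) and the obstruction to two even chains come from [EFM]; we express them with permutations. The colourings in Section 4 are modelled on the classical edge colourings of Tait and signs of Heawood.

## 2. Minimal triangulations

A *gluing* is a finite set of tetrahedra whose faces are identified in pairs by affine maps, with connected quotient. Label the vertices of every tetrahedron by the same four symbols. Each face identification then extends to a permutation of the symbols. The gluing is orientable if and only if the tetrahedra can be given signs $\pm1$ so that

$$\text{a permutation joining tetrahedra of signs }\varepsilon,\varepsilon'\text{ has sign }-\varepsilon\varepsilon'.\tag{1}$$

Truncating the vertices of an orientable gluing gives a compact orientable 3-manifold $M$ whose boundary components are the vertex links. The gluing is then an ideal triangulation of $M$. If it has $t$ tetrahedra and $e$ edges, then $\partial M$ has $2e$ vertices, $6t$ edges and $4t$ triangles, so

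$$\chi(\partial M)=2e-2t.\tag{2}$$

A *block* consists of two tetrahedra, each labelled $*,1,2,3$, in which every face $*xy$ of the first is glued to the face $*yx$ of the second by the transposition $(x\,y)$. We call $*$ the *apex*, the three glued faces the *side faces*, and the two free faces $123$ the *bases*. The link of the apex is the usual two-triangle torus. The following facts are read off from the definition.

* **(B1)** Exchanging the two tetrahedra is an automorphism of the block. So is applying the same permutation of $1,2,3$ to both. The labels on either tetrahedron determine those on the other.
* **(B2)** In (1), the two tetrahedra have the same sign.
* **(B3)** The edge $xy$ of one base is identified with the edge $yx$ of the other, and with no other edge. The six edges at the apex become one edge. A small loop around it crosses each side face once in each direction.

An edge or face is *inner* if it contains no apex. From now on edges are unoriented.

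**Lemma 1.** *An ideal triangulation of a manifold bounded by a genus $g$ surface and $k$ tori has at least $g+k$ tetrahedra. The minimal triangulations are exactly the orientable gluings of $k$ blocks and $g-k$ further tetrahedra that have a single inner edge $e_0$.*

*Proof.* By (2), $t=g-1+e$. The 1-skeleton is a connected graph with $k+1$ vertices. It is not a tree, since the boundary of a face is a closed walk of odd length. Hence $e\ge k+1$ and $t\ge g+k$.

Suppose equality holds. The graph is then a tree together with one edge $e_0$, and every face contains $e_0$. If $e_0$ were not a loop, the graph would be properly 3-colourable. This is impossible, because the corners of a tetrahedron would need four colours. So $e_0$ is a loop at a vertex $v$.

Every face has at least two corners at $v$, so every tetrahedron has at least three. Every other vertex therefore meets exactly one edge, which joins it to $v$. The link of $v$ has $k+2$ vertices and at least $3(g+k)$ triangles. Its Euler characteristic is at most $k+2-\frac32(g+k)<0$, so it is $\Sigma$.

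Each other link is thus a torus with one vertex, and hence two triangles, which lie in distinct tetrahedra. No triangle is glued to itself, since an orientable self-gluing would make one corner a vertex on its own. We can therefore label both triangles $123$ so that each side $xy$ is glued to the side $xy$. Each gluing permutation is then the identity or $(x\,y)$, and all three have the same sign by (1). Three identities would give a sphere. So the two tetrahedra form a block.

Conversely, take a gluing as in the statement. Its $k$ apices have torus links, and every other vertex is an end of $e_0$. The two ends of $e_0$ coincide, because all three sides of a base are $e_0$. So there is exactly one more boundary component, and it has genus $g$ by (2). ∎

## 3. Listing the triangulations

A *chain of length $\ell$* is a row of $\ell$ blocks glued base to base. By (B1), any labelling of the first base extends uniquely along the chain so that all these base gluings are the identity. So there is only one chain of each length. By (1) and (B2), the signs of its blocks alternate. By (B3), it has three inner edges, $12$, $13$ and $23$, each appearing at both ends.

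**Proof of (A).** By Lemma 1, a minimal triangulation is a ring of $k$ blocks. That is, it is a chain whose last base is glued to its first by some $\sigma\in S_3$. The ring is orientable if and only if $\operatorname{sgn}\sigma=(-1)^k$. It has one inner edge if and only if $\sigma$ is a 3-cycle. So such rings exist exactly when $k$ is even. Relabelling the chain conjugates $\sigma$, and the two 3-cycles are conjugate. Hence the ring is unique. ∎

Now let $g=k+1$, so that there is one tetrahedron $\Delta$ outside the blocks. Leave $\Delta$ through a face and keep passing through blocks, in by one base and out by the other. This path returns to $\Delta$ through another face. So the faces of $\Delta$ are joined in pairs by two chains, which contain all the blocks by connectedness. We allow a chain of length $0$, meaning a direct gluing of two faces. Call a chain odd or even according to its length.

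**Proposition 2.** *Let $i+j=k$. If $i$ and $j$ are both even, no minimal triangulation has chains of lengths $i$ and $j$. Otherwise there is exactly one, up to isomorphism.*

*Proof.* Order the two chains and give each a direction. This names the vertices of $\Delta$: the first chain runs from the face opposite $a$ to the face opposite $b$, and the second from the face opposite $c$ to the face opposite $d$.

Carry the labels of $\Delta$ along each chain, so that all gluings of inner faces are the identity except the last. Call the last permutations $\alpha$ and $\beta$. Thus $\alpha(a)=b$ and $\beta(c)=d$. The lengths and these permutations determine the gluing. Reversing a chain inverts its permutation of the vertices of $\Delta$.

By Lemma 1, the gluing is a minimal triangulation if and only if two conditions hold.

* *Orientability.* A chain of length $\ell$ has a permutation of sign $(-1)^{\ell+1}$. This is (1), since the sign of the tetrahedra changes at each of the $\ell$ identity gluings.
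* *One inner edge.* The six edges of $\Delta$ form one class under the relations $E\sim\alpha E$ for $a\notin E$, and $E\sim\beta E$ for $c\notin E$.

Assume both conditions. The edge $cd$ lies in neither face joined by the second chain, so $\alpha$ must move it. Hence $\alpha(b)\ne a$, and the cycle of $\alpha$ through $a$ has length at least 3. By its sign, $\alpha$ is a 3-cycle if its chain is odd and a 4-cycle if its chain is even. The same holds for $\beta$, and in particular $\beta(d)\in\{a,b\}$.

*Some chain is odd.* If $\alpha$ is a 4-cycle, then up to exchanging $c$ and $d$ it is $(a\,b\,c\,d)$. Its relations are $bc\sim cd\sim ad$ and $bd\sim ac$. So it attaches $cd$ to one of the pairs $\{bc,ad\}$ and $\{ac,bd\}$, and does not join the pairs. Likewise, a 4-cycle $\beta$ attaches $ab$ to one of these pairs and does not join them. Two even chains would therefore leave two classes.

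*Uniqueness.* Take an odd chain to be the first. Then $\alpha$ is a 3-cycle fixing $c$ or $d$. Reversing the second chain exchanges the names $c$ and $d$, so exactly one of its directions gives $\alpha=(a\,b\,c)$. Reversing the first chain exchanges the names $a$ and $b$ and inverts $\alpha$, which leaves this formula intact. Exactly one of its directions gives $\beta(d)=a$. Thus the choice of an odd chain determines a unique labelling of $\Delta$ in which

$$\alpha=(a\,b\,c),\qquad
\beta=\begin{cases}(c\,d\,a)&\text{if the second chain is odd,}\\ (c\,d\,a\,b)&\text{if it is even.}\end{cases}\tag{3}$$

So the lengths determine the gluing.

*Existence.* The permutations (3) have the required signs. The relations from $\alpha$ leave the classes $\{ac,bc\}$, $\{ad,bd,cd\}$ and $\{ab\}$. In both cases $\beta$ sends $ab$ to $bc$, and sends $bd$ or $ad$ to $ab$. So there is one class. ∎

The two chains partition the boundary tori. To finish the proof of (B), it remains to show that this partition depends only on the manifold.

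## 4. The partition is topological

In this section a *cover* is a principal $\mathbb Z/3$-bundle $\widetilde M\to M$, and $\widetilde\Sigma$ is the preimage of $\Sigma$. Call a cover *special* if

$$H_1(\widetilde M,\widetilde\Sigma;\mathbb Z/2)\ne0.$$

Its *split set* is the set of boundary tori over which it is trivial. These notions do not refer to a triangulation.

**Proposition 3.** *Fix any minimal triangulation of $M\in\mathcal M_{k+1,k}$. A set of boundary tori is the split set of a special cover if and only if it contains an odd number of tori from each of the two chains.*

*Proof.* Steps 1–3 apply to any minimal triangulation, whatever $g$ is.

**Step 1: covers come from colourings.** A *colouring* assigns an element of $\mathbb Z/3$ to each inner edge of each tetrahedron, before gluing. We require that the colours on the two sides of each face differ by a constant, depending on the face. This is no condition on a side face, which has only one inner edge.

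Given a colouring $\kappa$, take three copies of each tetrahedron, coloured $\kappa$, $\kappa+1$ and $\kappa+2$. Lift each face identification in the unique way that matches colours. There is no branching along $e_0$, since the colour of an edge stays fixed as one walks around it. There is none along an edge at an apex, since the constants cancel by (B3). We obtain a cover in which $e_0$ has three lifts $E_0,E_1,E_2$, one of each colour.

Every cover arises in this way: number the lifts of $e_0$ equivariantly, and give each tetrahedron the colours of one of its lifts.

The cover is trivial over the torus of a block exactly when the constants of its three side faces agree. Equivalently, the colourings of its two bases, compared through their labels, differ by a constant.

**Step 2: special covers come from rainbow colourings.** Collapse $\widetilde\Sigma$ to a point, and push every tetrahedron that has an apex radially onto its base. This deformation retracts $\widetilde M/\widetilde\Sigma$ onto a complex with one vertex, the edges $E_0,E_1,E_2$, and the lifts of the inner faces as its 2-cells.

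Modulo 2, a face with three different colours gives the relation $E_0+E_1+E_2=0$. A face with a repeated colour gives a relation $E_x=0$, so its three lifts kill all three generators. Hence the cover is special if and only if every inner face has three different colours. We call such a colouring *rainbow*. In that case $H_1(\widetilde M,\widetilde\Sigma;\mathbb Z/2)\cong(\mathbb Z/2)^2$.

**Step 3: rainbow colourings give arrows.** Orient $M$. In a rainbow colouring, the cyclic order $0,1,2$ orients each inner face. By the right-hand rule it defines an arrow crossing that face. Two rainbow colourings of a triangle give the same arrow exactly when they differ by a constant.

In a tetrahedron without an apex, the rainbow colourings are those that give the three colours to the three pairs of opposite edges. They are invariant under the three half-turns, which preserve orientation and carry any face to any other. So the four arrows all point in or all point out. Both cases occur, since negating the colours reverses the arrows.

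Conversely, every choice of arrows obeying this rule comes from a rainbow colouring. Simply colour each tetrahedron separately to match its arrows.

In a block, exchanging the tetrahedra preserves orientation by (B2). By Step 1, its torus therefore lies in the split set exactly when its two arrows both point into the block or both point out of it.

**Step 4: parity.** Walk along a chain from $\Delta$ back to $\Delta$. Relative to the walk, the first and last arrows have opposite directions. The direction changes exactly at the blocks in the split set, so their number is odd. (In particular, there is no special cover if a chain has length $0$.)

Conversely, choose an odd set of blocks in each chain. Start each chain with an arrow pointing out of $\Delta$, and reverse direction at the chosen blocks. All four arrows at $\Delta$ then point out, and Step 3 gives the required cover. ∎

**Proof of (B).** By Proposition 3, two distinct boundary tori $T,T'$ lie in different chains if and only if $\{T,T'\}$ is the split set of a special cover. The partition is therefore independent of the triangulation and preserved by homeomorphisms. Statements 1–3 now follow from Proposition 2. ∎

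## 5. Two consequences

### Isometry groups

Here we need geometry, and use the following result [FMP, Theorem 1.2(1)–(2) and §2]. After its boundary tori are removed, each $M\in\mathcal M_{g,k}$ has a complete finite-volume hyperbolic metric with geodesic boundary, whose canonical Kojima decomposition is the minimal triangulation. In this metric the tetrahedra without an apex are congruent and regular. Those with an apex are congruent and have full $S_3$ symmetry. It follows that $\operatorname{Isom}(M)$ is the automorphism group of the triangulation.

**Corollary 4** ([EFM, Theorems 1.2 and 1.5]). *For $M\in\mathcal M_{k+1,k}$, the isometry group is trivial if $i(M)\ne j(M)$, and is $\mathbb Z/2$ otherwise. For $M\in\mathcal M_{k,k}$, it is the dihedral group $D_{3k}$ of order $6k$, with orientation-preserving subgroup $D_{3k/2}$.*

*Proof.* Let $g=k+1$. An automorphism preserving each chain preserves the labelling (3). It therefore fixes $\Delta$ pointwise and is trivial. The chains can be exchanged only if $i=j$. In that case both are odd, and the two choices of first chain give identical gluing data. So an automorphism exchanges them.

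Let $g=k$, and unroll the ring to a bi-infinite chain $C$. By (B1), $\operatorname{Aut}C=D_\infty\times S_3$. Here $D_\infty$ preserves labels and is generated by a reversal and the shift $\tau$ by one block. The ring is $C/\langle h\rangle$, where $h=(\tau^k,\rho)$ and $\rho$ is a 3-cycle. Automorphisms of the ring lift to $C$, so they form the normalizer of $\langle h\rangle$ modulo $\langle h\rangle$.

This normalizer consists of the pairs (translation, even permutation) and (reversal, transposition). Modulo $h$, the first kind form a cyclic group of order $3k$ generated by $\tau$. The second kind are involutions inverting $\tau$. This gives $D_{3k}$. Finally, $\tau$ reverses orientation because the signs of the blocks alternate. An index-two subgroup of $D_{3k}$ not containing $\tau$ is isomorphic to $D_{3k/2}$. ∎

### Dehn filling

The Dehn filling theorem in [FMP, §1] shows that, in a suitable basis, filling one torus of a manifold in $\mathcal M_{g,k}$ along any of the slopes $-2,-\frac12,\frac13,\frac23,\frac32,3$ gives a manifold in $\mathcal M_{g,k-1}$. The next statement therefore recovers [EFM, Theorem 1.6].

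**Corollary 5.** *Let $N$ be obtained from $M\in\mathcal M_{k,k}$ by filling one torus $T$. If $N\in\mathcal M_{k,k-1}$, then $(i(N),j(N))=(0,k-1)$.*

*Proof.* Otherwise, by Proposition 3, $N$ has a special cover whose split set has two elements. Its restriction to $M$ is special, since filling only adds relations to $H_1$. Around the ring of $M$, the arrows change direction an even number of times. So $T$ is not in the split set, and the two arrows of its block point the same way around the ring.

Keep the colours on this block, and recolour the others so that all arrows point that way. The new cover of $M$ has empty split set, and its group $H_1(\widetilde M,\widetilde\Sigma;\mathbb Z/2)$ has dimension 2. It agrees with the old cover over $T$, so it extends to $N$. The preimage of the filling solid torus is a single solid torus, which adds only one relation. Thus $N$ has a special cover with empty split set, contradicting Proposition 3. ∎

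## References

[EFM] A. Ekanayake, M. Forester and N. Miller, *Minimal complexity cusped hyperbolic 3-manifolds with geodesic boundary*, arXiv:2508.18524 (2025).

[FMP] R. Frigerio, B. Martelli and C. Petronio, *Dehn filling of cusped hyperbolic 3-manifolds with geodesic boundary*, J. Differential Geom. **64** (2003), 425–455; arXiv:math/0301114.
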